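\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Loc}{\mathfrak{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Learning random all-to-all quantum circuits beyond the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the reconstruction of a random quantum circuit in which every layer pairs up the $n$ qubits by a secret random matching. For depth $d$ up to a small power of $n$, we learn a circuit of the same form from copies of the output state in time $2^{O(d)}\poly(n)$. The gates come from a fixed finite set, such as a typical discretization of the Haar measure. The running time is polynomial at depth $C\log n$ for every constant $C$. The best earlier algorithm for all-to-all circuits needs queries to the unitary and knowledge of the matchings. It stops at depth $\log_2n+\log_2\ln n+O(1)$, where the light cones cover all qubits.
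\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Our circuits act on an even number $n$ of qubits, and gates are identified up to phase. A \emph{layer} is a perfect matching of the qubits with a two-qubit gate on each pair, the qubit of smaller index coming first. In a \emph{random all-to-all circuit} $U=U_d\cdots U_1$ of depth $d$ the matchings are uniformly random, the gates are drawn from a known finite set $\G$, and all choices are independent. The sequence of matchings is the \emph{layout}.

Two inverse problems arise. In both, the answer has to be \emph{proper}, that is, a circuit of $d$ layers over $\G$.
\begin{itemize}
\item \textit{Learning from copies}: Given copies of $U\ket{0^n}$, find a circuit preparing this state.
\item \textit{Learning from queries}: Given black-box access to $U$, find a circuit implementing it.
\end{itemize}

Huang et al.\ \cite{Huang} learn arbitrary circuits of constant depth from queries, though not properly. For learning from copies on lattices see \cite{Huang,LL,KKR}. Random circuits allow more. Fefferman, Ghosh and Zhan \cite{FGZ} learn random brickwork circuits of logarithmic depth properly from queries, by undoing one gate at a time. Arunachalam, Huang and Sinha \cite{AHS} recently did this from copies, in time $2^{O(d)}\poly(n)$, on lattices of any fixed dimension. In the other direction, hardness of learning deeper random circuits from copies has been proposed as a basis for cryptography \cite{FGSY}.

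The algorithms of \cite{FGZ,AHS} recognize a correct inverse because it disconnects two light cones, which makes some influence or correlation exactly zero. Without a lattice such zeros soon run out. Niroula et al.\ \cite{Nir} adapted the method to all-to-all circuits, and offered its failure for saturated light cones as evidence that shallow circuits of this kind are hard to learn. Kordonowy and Watkins \cite{KW} located the barrier, for random layouts in which no pair is used twice in a row. Below a window of constant width around
$$\log_2n+\log_2\ln n$$
they learn circuits with discretized Haar gates from polynomially many queries, given the layout. Above the window, removing an outer gate disconnects nothing. This leaves the following problem open, even with queries and a known layout.

\begin{question}
\label{question:main}
Can random all-to-all circuits of depth $O(\log n)$ be learned in polynomial time after their light cones have saturated?
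\end{question}

\paragraph{\textbf{Our contribution.}} We give a positive answer, which needs neither queries nor the layout.

Let $\Cl$ be the group of tensor products of two single-qubit Clifford gates. Fix \emph{seeds} $A_1,\ldots,A_q\in\mathrm{U}(4)$ and put $\G=\{CA_lC': C,C'\in\Cl,\ l\leq q\}$. A random gate $G$ is obtained by choosing $C$, $C'$ and $l$ uniformly. The \emph{blocks} of a two-qubit unitary $W$ are the $3\times3$ matrices
$$M_{oi}(W)_{\mu\nu}=\tfrac14\tr\big(\sigma_\mu^{(o)}W\sigma_\nu^{(i)}W^\dagger\big),\qquad o,i\in\{1,2\},$$
where $\sigma_1^{(i)},\sigma_2^{(i)},\sigma_3^{(i)}$ are the Pauli matrices on qubit $i$. For an input $i$ and a unit vector $v$ let $w_o=\|M_{oi}(G)v\|^2$, and set
$$\lambda=\E(w_1+w_2),\qquad \lambda_2=\max_{i,v}\E(w_1^2+w_2^2).$$
The first number does not depend on $i$ or $v$. The seeds are \emph{balanced} if $\lambda_2<\lambda^2$. This is the second moment condition familiar from multiplicative cascades \cite{KP}. Haar-random seeds are balanced with probability tending to $1$ as $q\to\infty$ (Lemma \ref{lemma:balanced}).

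\begin{theorem}
\label{theorem:copies}
For almost every balanced tuple of seeds there are $\gamma>0$ and a quantum algorithm with the following property. Let $U$ be a random all-to-all circuit of given depth $d\leq n^\gamma$ and unknown layout. From copies of $U\ket{0^n}$, in time $2^{O(d)}\poly(n,1/\delta)$, the algorithm finds with probability $1-o(1)$ a circuit $V$ of $d$ layers over $\G$ such that $|\langle0^n|V^\dagger U\ket{0^n}|^2\geq1-\delta$.
\end{theorem}

\begin{theorem}
\label{theorem:queries}
With queries to $U$, the same holds with the conclusion $|2^{-n}\tr V^\dagger U|^2\geq1-\delta$.
\end{theorem}

Here ``almost every'' refers to the Haar measure on $\mathrm{U}(4)^q$, and the learner can apply the gates of $\G$ and their inverses. In both theorems $V$ is selected from a list that contains an exact solution with the true layout.

As in \cite{FGZ,AHS} we remove the layers one by one, and as in \cite{AHS} we test a gate through its correlations with another qubit. The difference is that we need no exact zeros, except in a bounded number of initial layers. The layout is locally almost a tree. At time $t$, nearby qubits have correlations of order about $\lambda^{t/2}$, while correlations that must travel around a long cycle are smaller by a power of $n$. This gap survives the saturation of the light cones.

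Section \ref{section:auxiliary} collects facts about gates and layouts, and Section \ref{section:correlations} establishes the gap. Section \ref{section:test} turns it into a test for gates away from short cycles. The remaining gates are treated in Section \ref{section:cycles}, where both theorems are proved.

\section{Auxiliary results}
\label{section:auxiliary}

\subsection{Two-qubit gates.}
The \emph{length} of a qubit state $(I+v\cdot\sigma)/2$ is the norm of its Bloch vector $v$. Let $\Loc$ be the real span of the six operators $\sigma_\mu^{(i)}$. A traceless Hermitian operator on two qubits is an element of $\Loc$ plus $\sum Y_{\mu\nu}\sigma_\mu\otimes\sigma_\nu$, and the matrix $Y$ is its \emph{two-body part}. We call $W$ \emph{regular} if its four blocks are invertible, and \emph{transversal} if $W\Loc W^\dagger\cap\Loc=0$. Both properties pass to $W^\dagger$.

Up to single-qubit unitaries on both sides, every $W$ equals $N=\exp(\frac i2\sum_\mu\alpha_\mu\sigma_\mu\otimes\sigma_\mu)$ for some real $\alpha_\mu$ \cite{KC}. With $c_\mu=\cos\alpha_\mu$ and $s_\mu=\sin\alpha_\mu$ we have
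\begin{equation}
\label{eq:kak}
N^\dagger\sigma_1^{(1)}N=c_2c_3\,\sigma_1^{(1)}+s_2s_3\,\sigma_1^{(2)}+c_2s_3\,\sigma_2\otimes\sigma_3-s_2c_3\,\sigma_3\otimes\sigma_2,
\end{equation}
and likewise after a cyclic shift of the indices or an exchange of the qubits. So $M_{11}$ and $M_{22}$ have singular values $|c_\mu c_\nu|$, while $M_{12}$ and $M_{21}$ have singular values $|s_\mu s_\nu|$, for $\mu<\nu$.

\begin{lemma}
\label{lemma:channel}
The blocks of a regular $W$ have norm less than $1$. If any fixed state is fed into one input, then the channel from the other input to either output acts on Bloch vectors with a linear part whose singular values are at least some $c(W)>0$.
\end{lemma}
\begin{proof}
All $c_\mu$ and $s_\mu$ are nonzero, which gives the first claim. Let $w$ be the fixed Bloch vector. By \eqref{eq:kak} the linear part for $N$ is $v\mapsto M(v\pm v\times w')$, where $M$ is a block and $w'_\mu$ is $w_\mu\tan\alpha_\mu$ or $w_\mu\cot\alpha_\mu$. Finally $\|v\pm v\times w'\|\geq\|v\|$.
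\end{proof}

A unit vector $u$ is \emph{critical} for the output $o$ of a gate if $\|M_{o1}^Tu\|+\|M_{o2}^Tu\|=1$.

\begin{lemma}
\label{lemma:generic}
For almost all seeds the following hold for all $G,G',H\in\G$.
\begin{itemize}
\item[(G1)] $G$ and $GH$ are regular and transversal.
\item[(G2)] $G'^\dagger GH$ is transversal, and so is $G'^\dagger G$ unless $G'\in G\Cl$.
\item[(G3)] $G\ket{00}$ is entangled, and no circuit over $\G$ applied to $\ket{0\ldots0}$ has an output qubit of length zero.
\item[(G4)] If $u$ is critical for the output $o$ of $G$, then the direction of $M_{o1}(G)^Tu$ is not critical for either output of $H$.
\end{itemize}
\end{lemma}
\begin{proof}
Conditions (G1)--(G3) say that countably many real analytic functions on the connected manifold $\mathrm{U}(4)^q$ are nonzero. It suffices to satisfy each of them at one point. For (G3) this is clear; for its second part let all seeds be the identity.

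We first show that every $C\neq I$ in $\Cl$ has a transversal conjugate. It acts on two-body parts by $X\mapsto R_1XR_2^T$, with rotations $R_1,R_2$ that are not both trivial. We can choose $X$ so that $Y=X-R_1XR_2^T$ has singular values $2,1,0$. Indeed, if both rotations are nontrivial, with axes $e$ and $f$, take $X=xf^T+ey^T$ for suitable $x,y$. If, say, $R_2=I$, then $Y$ can be any matrix with columns orthogonal to $e$. For $A=\exp(izX)$ we get $A^\dagger CA=\exp(-izY+O(z^2))C$. To first order in $z$, the map from $\Loc$ to two-body parts is a nonzero multiple of $(S_1,S_2)\mapsto S_1Y-YS_2$, where $S_1,S_2$ are antisymmetric. If $S_1Y=YS_2$, then $S_1$ commutes with $YY^T$ and $S_2$ with $Y^TY$. These have simple spectra, so $S_1=S_2=0$. Hence $A^\dagger CA$ is transversal for small $z\neq0$.

This settles $G'^\dagger G$ when both gates use the same seed. For different seeds this product is an arbitrary unitary. For $G$, $GH$ and $G'^\dagger GH$ we use the degree argument of \cite{GR}. If all seeds equal $A$, each of these words is a self-map of $\mathrm{U}(4)$ homotopic to $A\mapsto A$ or $A\mapsto A^2$. It has nonzero degree, so it is onto. In particular it takes both regular and transversal values.

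For (G4) we may assume that the numbers $a_\mu=c_\mu^2$ of each seed are distinct, say $a_1<a_2<a_3$. Put $p(z)=\sum_\mu u_\mu^2\prod_{\nu\neq\mu}(z-a_\nu)$. Its roots satisfy $0\leq z_1\leq a_2\leq z_2\leq1$, and for $N$ we have
$$\|M_{o1}^Tu\|+\|M_{o2}^Tu\|=\sqrt{p(0)}+\sqrt{p(1)}=\sqrt{z_1z_2}+\sqrt{(1-z_1)(1-z_2)}.$$
This equals $1$ only if $p(z)=(z-a_2)^2$, and then the values $p(a_\mu)$ determine all $u_\mu^2$. So there are finitely many critical vectors. Now multiply all seeds on the left by $Q\otimes Q$, with a Haar-random $Q\in\mathrm{SU}(2)$. This preserves the measure, rotates the critical vectors of the seeds at random, and fixes the vectors $M_{o1}^Tu$. Thus (G4) holds almost surely.
\end{proof}

\begin{lemma}
\label{lemma:balanced}
Independent Haar-random seeds are balanced with probability tending to $1$ as $q\to\infty$.
\end{lemma}
\begin{proof}
Under the covering $\mathrm{SU}(4)\to\mathrm{SO}(6)$, traceless Hermitian operators become bivectors in $\mathbb{R}^6$, and $\Loc$ becomes $\Lambda^2\mathbb{R}^3\oplus\Lambda^2\mathbb{R}^3$. For a Haar gate, $w_o$ is therefore the squared area of the projection of a random unit square to $\mathbb{R}^3$. This is a product of independent $\mathrm{Beta}(\frac32,\frac32)$ and $\mathrm{Beta}(1,\frac32)$ variables (Wilks' distribution). So $\E w_o=\frac12\cdot\frac25$ and $\E w_o^2=\frac5{16}\cdot\frac8{35}$. Apply the law of large numbers to the coefficients of $w_o$ and $w_o^2$ as polynomials in $v$. It gives $\lambda\to\frac25$ and $\lambda_2\to\frac17<\frac4{25}$.
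\end{proof}

From now on the seeds are balanced and satisfy (G1)--(G4), so $0<\lambda<1$. Fix $\beta\in[\frac12,1)$ that bounds the lengths of both qubits in all the states $G\ket{00}$.

\begin{lemma}
\label{lemma:product}
Suppose the inputs of the following circuits over $\G$ are in a product state.
\begin{itemize}
\item[(a)] If both inputs of a gate have length at most $b\leq1$, then so do both outputs.
\item[(b)] In a complete binary tree of gates, let all inputs but one have length at most $\beta$. Then the length of the output tends to $0$ with the height, uniformly.
\item[(c)] If the inputs of a gate have lengths $b_1,b_2\leq\beta$, then the $3\times3$ matrix of covariances between the Pauli operators of the two outputs has norm at least $c\max(b_1,b_2)$, for a constant $c>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the input vectors as $bv_1,bv_2$ with $\|v_i\|\leq1$. The component of an output along a unit vector $u$ is $b\phi+b^2\chi$, where $\phi=u\cdot(M_{o1}v_1+M_{o2}v_2)$ and $\chi$ is bilinear in $v_1,v_2$. The inputs $\pm(v_1,v_2)$ show that $|\phi|+|\chi|\leq1$, which proves (a).

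If $0<b<1$ and this component equals $b$, then $\phi=1$. In that case $u$ is critical and $v_1$ is the direction of $M_{o1}^Tu$. By (G4) this cannot happen at two consecutive levels. So the largest output length of a tree of height two is a continuous function of $b$ that is smaller than $b$ on $(0,1)$. Iterating gives (b) when there is no exceptional input. Along the path of an exceptional input, each gate multiplies the length by at most a constant less than $1$ and adds $O(b')$, where $b'$ is the length of its other input. As $b'\to0$ with the level, (b) follows.

In (c), zero covariance means that the output is a product state. The input has full rank, and the traceless part of its logarithm then lies in both $\Loc$ and $G^\dagger\Loc G$. So the input is maximally mixed. Near that point the linear term of the covariance matrix is injective, again by transversality. Compactness finishes the proof.
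\end{proof}

\subsection{Layouts.}
We fix a small $\eps>0$, then some further constants, and last of all a sufficiently small $\gamma>0$. Put
$$K=\lceil n^{2\gamma}\rceil,\qquad T=\Big\lceil\frac{8\eps\log n}{\log(1/\lambda)}\Big\rceil,\qquad \eta_t=n^{-2\eps}\lambda^{t/2},\qquad\theta_t=n^{-\eps}\lambda^{t/2}.$$
Note that $d\leq\sqrt K$. We write $x\lesssim y$ for $x\leq K^{O(1)}y$, with an exponent independent of $\gamma$. Such a factor is an arbitrarily small power of $n$. A statement holds \emph{w.h.p.} if with probability $1-o(1)$ it holds for all $t\leq d$ at once.

Time $t$ is the moment after layer $t$, the state at that time is $\psi_t$, and a \emph{wire} is a qubit at a given time. The multigraph $\Gamma_t$ has the gates of the first $t$ layers as vertices and the wires between them as edges. Time runs upwards. The \emph{cone} of a gate, or of a set of wires, is everything reachable from it by descending, and $D_u(\cdot)$ denotes the wires of the cone at time $u$. An observable can be pulled back to an observable on $D_u$ of its support.

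A gate of layer $t$ is \emph{repeated} if its pair is also matched in layer $t-1$. Two gates of layer $t$ are \emph{twins} if they are fed by the same two gates of layer $t-1$. Let $\xi_t$ count the qubits in the repeated and twin gates of layer $t$. A cycle is \emph{short} if its length is at most $5T$.

\begin{lemma}
\label{lemma:layout}
W.h.p.\ the following hold.
\begin{itemize}
\item[(a)] No subgraph of $\Gamma_d$ with at most $40T$ edges has more edges than vertices. In particular, distinct short cycles are at distance greater than $20T$.
\item[(b)] There are $n^{O(\eps)}$ short cycles, and $\sum_t\xi_t^2=O(d+\log n)$.
\item[(c)] For fixed $m$, at most $\sqrt{\log n}$ gates of $\Gamma_m$ have a cycle in their ball of radius $10m$.
\end{itemize}
\end{lemma}
\begin{proof}
Number the gates of each layer, and the two ports of each gate, at random. Consecutive layers are then joined by independent uniform bijections of ports. A connected multigraph with $v$ vertices and $e=O(\log n)$ edges, one of whose vertices is in a prescribed layer, has in expectation at most $2^v(n/2)^v(4/(n-e))^e=O(4^en^{v-e})$ copies. There are $O(e^2)$ minimal multigraphs with $e$ edges and $e>v$, and $4^{40T}=n^{O(\eps)}$. Markov's inequality gives (a), (c) and the first part of (b).

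The law of $\xi_t$ does not depend on the earlier layers, so these variables are independent. Their moments are bounded, since every union of cycles has $e\geq v$. Chebyshev's inequality gives the rest.
\end{proof}

\section{Correlations in a random circuit}
\label{section:correlations}

For observables on disjoint sets of qubits we use the covariance $\kappa(X,Z)=\av{XZ}-\av X\av Z$ and the third cumulant
\begin{equation}
\label{eq:cumulant}
\kappa(X,Y,Z)=\kappa(XY,Z)-\av X\kappa(Y,Z)-\av Y\kappa(X,Z).
\end{equation}
Both are symmetric and multilinear, and both vanish if the arguments split into two independent groups. A subscript $t$ refers to $\psi_t$.

\subsection{Upper bounds.}
We use the standard Markov chain on Pauli strings \cite{HL} and the orthogonality of Pauli paths \cite{AGLLV}. The \emph{weight} $|P|$ of a string is the size of its support. Write $U_t^\dagger PU_t=\sum_Qa_QQ$, so that $\sum a_Q^2=1$. The law of a layer is invariant under multiplication by a Pauli string. Hence, given the matching, $\E a_Qa_{Q'}=0$ for $Q\neq Q'$. One step of the chain reveals the matching and moves from $P$ to $Q$ with probability $\E a_Q^2$.

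Replacing $\ket{0^n}$ by a product of uniformly random single-qubit stabilizer states does not change the law of the later states. Therefore
\begin{equation}
\label{eq:chain}
\E\av P_t^2=\E\,3^{-(\text{weight after $t$ steps})}.
\end{equation}
Distinct trajectories make orthogonal contributions to $\av P_t$, so the same formula applies to any set of trajectories. A gate that meets the support in one qubit turns it into one qubit with probability $\lambda$, and into two otherwise. A gate that meets it in two qubits, a \emph{collision}, leaves at least one.

\begin{lemma}
\label{lemma:chain}
Run the chain from $P\neq I$ for at most $d$ steps.
\begin{itemize}
\item[(a)] If $K/3\leq w\leq2K$ and $|P|\geq w$, the weight drops below $w$ with probability $e^{-\Omega(K)}$.
\item[(b)] Let $r\leq3$. The probability that the weight is at least $r$ throughout the first $u$ steps, and at most $K$ after them, is $\lesssim\lambda^{ru}$.
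\item[(c)] $\E\av P_t^2\lesssim\lambda^t$, and $\E\av P_t^2=e^{-\Omega(K)}$ if $|P|\geq K/3$.
\end{itemize}
\end{lemma}
\begin{proof}
A step at most halves the weight, so in (a) consider a step from a weight in $[w,2w)$. Let $j=\lceil(1-\lambda)w/8\rceil$. The probability of $j$ or more collisions is at most $(4w^2/n)^j$. Otherwise at least $w/2$ gates meet the support once, and by the Chernoff bound at least $j$ of them branch, except with probability $e^{-\Omega(K)}$.

Steps without collisions are dominated by the branching process with generating function $\varphi(x)=\lambda x+(1-\lambda)x^2$. Start from $x=1-1/K$. Since $1-\varphi(x)=(1-x)(1+(1-\lambda)x)$, the iterates fall below $\frac12$ in $O(\log K)$ steps. After that they decay like a constant times a power of $\lambda$. So $u$ steps without collisions, begun at weight at least $r$, end at weight at most $K$ with probability at most $x^{-K}\varphi^{\circ u}(x)^r\lesssim\lambda^{ru}$.

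Let $f$ be the least number such that the probability in (b) is at most $f\lambda^{ru}$ for all $P$ and all $u\leq d$. By (a), trajectories that ever exceed $K$ contribute $e^{-\Omega(K)}$, which is negligible. For the others each step has a collision with probability at most $K^2/n$. Splitting at the first collision gives $f\leq K^{O(1)}(1+f/n)$, which proves (b). Part (c) follows from (a), (b) and \eqref{eq:chain}.
\end{proof}

Observables at time $t$ with disjoint supports are \emph{separated to depth $m$} if the intersection graph of their cones at time $\max(0,t-m)$ is disconnected. This always holds for $m=0$. When no depth is mentioned, it is $T$.

\begin{lemma}
\label{lemma:cumulant}
Let $r\in\{2,3\}$, and let $X_1,\ldots,X_r$ be fixed observables of norm at most $1$ with disjoint supports. If $\mathcal{S}$ is the event that they are separated to depth $m$, then
$$\E\big[\kappa_t(X_1,\ldots,X_r)^2\,1_{\mathcal{S}}\big]\lesssim\lambda^{t+m}n^{1-r}.$$
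\end{lemma}
\begin{proof}
If $m\geq t$, the cumulant vanishes on $\mathcal{S}$. Otherwise expand each $X_l$ in Pauli strings. The squared coefficients sum to at most $1$, and the Pauli invariance of layer $t$ makes the terms orthogonal. So we may assume that the $X_l$ are strings other than $I$.

Run their chains together until some gate meets the supports of two of them. Before that the expansion of the cumulant is orthogonal, and the product of the strings follows the chain with weight at least $r$. If it never happens, we reach a product state and the cumulant is zero. Suppose it happens after $u$ steps, with current strings $Q_1,\ldots,Q_r$. If their total weight exceeds $K$, then every term of the cumulant contains the expectation of a string of weight at least $K/3$, and the contribution is negligible. The remaining trajectories of $u$ steps have probability $\lesssim\lambda^{ru}$. There are two cases for the next matching.

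It may connect all $r$ supports. This has probability $\lesssim n^{1-r}$, and on $\mathcal{S}$ it requires $u\geq m$. Given the matching, Lemma \ref{lemma:chain}(c) shows that the second moment of the cumulant is $\lesssim\lambda^{t-u}$. The contribution is $\lesssim\lambda^{t+(r-1)u}n^{1-r}$. Summing over $u$ proves the lemma for $r=2$.

For $r=3$ it may also connect just two supports, say those of $Q_1$ and $Q_2$. This has probability $\lesssim1/n$. By \eqref{eq:cumulant} the cumulant is bounded by the covariances of $Q_3$ with $Q_1Q_2$, $Q_1$ and $Q_2$. We pull these through the layer and apply the case $r=2$ with depth $\max(0,m-u-1)$. The contribution is $\lesssim\lambda^{3u}\lambda^{t-u+\max(0,m-u)}n^{-2}\leq\lambda^{t+m}n^{-2}$.
\end{proof}

We mostly use this in the following form.

\begin{lemma}
\label{lemma:markov}
Let $t-O(\log K)\leq u\leq t$. Take a family of $\lesssim n^{r-1}$ tuples as in Lemma \ref{lemma:cumulant}, placed at time $u$ and determined by the layers after $u$. W.h.p.\ every separated tuple in the family has $|\kappa_u|\leq\eta_t$.
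\end{lemma}
\begin{proof}
For each $t$ the expected number of violations is $\lesssim\lambda^{u+T}/\eta_t^2\lesssim n^{-4\eps}$.
\end{proof}

\subsection{Lower bounds.}
A wire at time $t$ is \emph{strong} if its length is at least $\lambda^{t/2}/4$. The next lemma is the only place where we need balanced seeds.

\begin{lemma}
\label{lemma:strong}
W.h.p.\ the number of strong wires at time $t$ is $\gtrsim n$.
\end{lemma}
\begin{proof}
Let $b_t(x)$ be the Bloch vector of qubit $x$, and first let $t=O(\log K)$. Given the layout, the trajectories of constant weight one show that $\E\|b_t(x)\|^2\geq\lambda^t$. Each cone meets at most $4^t$ others, so the average of $\|b_t(x)\|^2$ over $x$ has conditional variance at most $4^t/n$. W.h.p.\ this average is at least $\lambda^t/2$. Lengths are at most $1$, so a fraction $\lambda^t/4\gtrsim1$ of the wires are strong.

For later times let $t_0=\lceil A\log K\rceil$, where $A$ is a large constant. Put $v_{t_0}=b_{t_0}$ and propagate linearly: a gate with input vectors $v,v'$ has output vectors $M_{o1}v+M_{o2}v'$. Let
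$$p_t=\frac{\lambda^{-t}}n\sum_x\|v_t(x)\|^2,\qquad q_t=\frac{\lambda^{-2t}}n\sum_x\|v_t(x)\|^4.$$
The random Clifford gates on the inputs make the two summands independent and centred, given the rest of the gate. So the expected sum of the squared output norms is $\lambda(\|v\|^2+\|v'\|^2)$. The expected sum of their fourth powers is at most $\lambda_2(\|v\|^4+\|v'\|^4)+12\|v\|^2\|v'\|^2$. Hence, given the first $t$ layers,
$$\E p_{t+1}=p_t,\qquad\operatorname{Var}p_{t+1}=O(q_t/n),\qquad\E q_{t+1}\leq(\lambda_2/\lambda^2)q_t+O(p_t^2).$$

Condition on the first $t_0$ layers, with $p=p_{t_0}\geq\frac12$ and thus $q_{t_0}\leq2\lambda^{-t_0}p^2$. By induction on $t$,
$$\E q_t\leq(\lambda_2/\lambda^2)^{t-t_0}q_{t_0}+O(p^2),\qquad\operatorname{Var}p_t\lesssim p^2/n,\qquad\E p_t^2\leq2p^2.$$
So there is $t_1=O(\log K)$ such that w.h.p.\ $p_t\geq p/2$ and $q_t\leq Kp^2$ for $t\geq t_1$. By the Paley--Zygmund inequality, a fraction $1/(16K)$ of the qubits then have $\|v_t(x)\|^2\geq\lambda^t/8$.

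The difference $b_t(x)-v_t(x)$ is the sum over the trajectories that branch within $t-t_0$ steps. We apply Lemma \ref{lemma:chain}(b). Trajectories that first branch after $u$ steps and never return to weight one contribute $\lesssim\lambda^u\lambda^{2(t-u)}\leq\lambda^{t+t_0}$ to the second moment. Those that return have a collision at weight two, and contribute $\lesssim\lambda^t/n$. The implied exponents do not depend on $A$, so for large $A$ we get $\E\|b_t(x)-v_t(x)\|^2\leq\lambda^tK^{-3}$. W.h.p.\ this difference exceeds $\lambda^{t/2}/10$ for at most a fraction $1/(32K)$ of the qubits. Since $1/\sqrt8-1/10>1/4$, the lemma follows.
\end{proof}

\subsection{Witnesses.}
Let $s$ be a constant, $t>s$ and $\tau=t-s$. Take gates $g,g'$ of layer $t$, possibly equal. Let $F$ be the graph formed by their cones in the layers after $\tau$, and let $S=D_\tau(g)\cup D_\tau(g')$ be its set of inputs. A wire $y\in S$ is \emph{free} if, after deleting the edge $y$ from $\Gamma_t$, the ball of radius $5T$ around its lower end induces a tree disjoint from $F$.

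At most four wires of $S$ are not free. Indeed, such a wire starts a walk of length at most $10T+2$ that leaves $F$ and runs into $F$ or into itself. Add these walks to $F$ one at a time, starting each from a wire not yet added and stopping it at the first vertex already present. Each walk uses at most two wires of $S$ and raises the number of edges minus vertices by one. This number is at least $-2$ for $F$, so three walks would contradict Lemma \ref{lemma:layout}(a).

Choose $L=O(\log K)$ so that $2^L$ times the density of strong wires from Lemma \ref{lemma:strong} is at least $K$. Put $\tau_0=\max(0,\tau-L)$. Suppose the cone of a wire $y$ at time $\tau$ is a tree down to time $\tau_0$. If $\tau_0>0$, then $D_{\tau_0}(y)$ consists of the qubit of $y$ and $2^L-1$ random other qubits, independent of $\psi_{\tau_0}$. It contains a strong wire except with probability $e^{-\Omega(K)}$. At time $0$ all wires are strong.

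By a fixed rule, pick a gate $h$ of layer $\tau_0+1$ in this cone that has a strong input. The \emph{witness} $k(y)$ is the qubit of the output of $h$ that does not lead to $y$. It depends only on the first $\tau$ layers. We shall observe it at time $t$, so we put $Y(y)=\{y\}\cup D_\tau(k(y)\text{ at time }t)$.

If $y$ is free, then $Y(y)$ and $S\setminus\{y\}$ have disjoint cones down to time $\max(0,\tau_0-T)$. We call $y$ \emph{good} if it is free and $|\kappa_\tau(P,Q)|\leq3\eta_t$ for all strings $P$ on $Y(y)$ and $Q$ on $S\setminus\{y\}$. The joint state of these two bounded sets is then within $O(\eta_t)$ of a product.

\begin{lemma}
\label{lemma:good}
Let $R=\lceil2/\eps\rceil+4$. For each constant $s$, w.h.p.\ for all $g,g'$ at most $R$ wires of $D_\tau(g)$ are not good.
\end{lemma}
\begin{proof}
We pull all observables back to time $\tau_0$. In the families given to Lemma \ref{lemma:markov} we include all of the at most $2^L$ possible values of $k(y)$. The families are then determined by the layers after $\tau_0$.

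There are $\lesssim n$ pairs $g,g'$ whose cones meet at time $\tau_0$. For these, Lemma \ref{lemma:markov} with $r=2$ shows that every free wire is good. For the other pairs write $Q=Q_1Q_2$, with $Q_1$ on $D_\tau(g)\setminus\{y\}$ and $Q_2$ on $Z=D_\tau(g')$. For free $y$ the same lemma gives $|\kappa(P,Q_1)|\leq\eta_t$ and $|\kappa(P,Q_1,Q_2)|\leq\eta_t$, as there are $\lesssim n$ and $\lesssim n^2$ such tuples. By \eqref{eq:cumulant} it remains to bound $\kappa(P,Q_2)$.

Say that a wire $y$ with a witness is \emph{tied} to $g'$ if $Y(y)$ and $Z$ have disjoint cones down to time $\max(0,\tau_0-T)$, but $|\kappa(P,Q_2)|>\eta_t$ for some $P,Q_2$. By Lemma \ref{lemma:cumulant} the expected number of tied pairs $(y,g')$ is $\lesssim n^{1-4\eps}$. Fix a qubit, let $g'$ be its gate, and condition on the first $\tau$ layers and on the layout of the cone of $g'$. Let $\pi(y)$ be the conditional probability that $y$ is tied to $g'$. Markov's inequality, applied to the sum over all choices of the qubit, shows that w.h.p.\ $\sum_y\pi(y)\leq n^{1-2\eps}$ for every choice.

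Assume this bound, put $\rho=R-4$, and fix distinct $y_1,\ldots,y_\rho$. Suppose they are free inputs of some $g$ as above and are all tied to $g'$. In the last $s$ layers the cones of $g,k(y_1),\ldots,k(y_\rho)$ then occupy disjoint sets of qubits outside $Z$. Whether $y_l$ is tied is decided by the layout of the cone of $k(y_l)$.

A bounded consistent list of $j$ matched pairs outside $Z$ occurs with probability $(1+o(1))n^{-j}$. So lists on disjoint sets of qubits occur independently, up to a factor $1+o(1)$. A cone with $j$ gates has at most $j+1$ qubits, so the expected number of cones containing $y_1,\ldots,y_\rho$ is $O(n^{1-\rho})$. Summing over the $y_l$, the probability that some $g$ has $\rho$ free tied inputs is
$$O(n^{1-\rho})\Big(\sum_y\pi(y)\Big)^\rho=O(n^{1-2\eps\rho})=O(n^{-3}).$$
A union bound over $g'$ and $t$ ends the proof.
\end{proof}

\begin{lemma}
\label{lemma:mixed}
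For all constants $s\geq1$ and $0<\zeta\leq\frac12$ there is a constant $t_*>s$ such that w.h.p., for $t>t_*$ and all $g,g'$, the state of $S$ is within $\zeta$ of the maximally mixed state in trace norm.
\end{lemma}
\begin{proof}
Choose a rapidly growing sequence $s=u_0<u_1<\ldots<u_{2R+7}=t_*$. Form the graph $F$ with $t_*$ in place of $s$, and apply Lemma \ref{lemma:good} to $(g,g')$ and $(g',g)$. Up to an error $o(1)$, the good inputs of $F$ are independent of each other and of the at most $2R$ remaining inputs. The good inputs have length at most $\beta$. If $t-t_*\leq t_*$, this follows from Lemma \ref{lemma:product}(a), as their cones are trees. Otherwise it follows by induction on $t$.

A \emph{fork} is a gate both of whose outputs are edges of $F$. By Lemma \ref{lemma:layout}(a) there are at most two forks. Call a wire of $F$ \emph{dirty} if it is, or lies above, an output of a fork or an input that is not good. Any other wire has length at most $\beta$ and is independent of the remaining wires of $F$ at the same time. Cutting the outputs of the forks leaves a forest with at most $2R+4$ sources of dirt. So at most $2R+4$ gates have two dirty inputs.

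Hence for some $j$ the layers between times $t-u_{j+1}$ and $t-u_j$ contain no fork and no gate with two dirty inputs. There $F$ consists of at most $2^{u_j+1}$ disjoint complete binary trees, each with at most one dirty input. Regard each tree as a channel from its dirty input, if it has one, to its output. By Lemma \ref{lemma:product}(b) it is arbitrarily close to the completely depolarizing channel once $u_{j+1}$ is large in terms of $u_j$. This holds in diamond norm too, since the dimension is fixed. So the wires of $F$ at time $t-u_j$ are jointly within $\zeta$ of the maximally mixed state. Unitaries and partial traces carry this to time $t-s$.
\end{proof}

\begin{lemma}
\label{lemma:witness}
W.h.p., for every free $y$, the matrix of covariances between the Pauli operators on $y$ and those on $k(y)$ at time $t$ has norm $\gtrsim\lambda^{t/2}$.
\end{lemma}
\begin{proof}
Start with the two outputs of $h$. If $\tau_0=0$, their covariance matrix has norm $\Omega(1)$ by (G3). Otherwise the inputs of $h$ are separated, hence within $O(\eta_t)$ of a product state by Lemma \ref{lemma:markov}. Their lengths are at most $\beta$, by Lemma \ref{lemma:product}(a) if $\tau_0\leq t_*$ and by Lemma \ref{lemma:mixed} if not. One of them is strong, so Lemma \ref{lemma:product}(c) gives norm $\Omega(\lambda^{t/2})$.

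Now advance one wire to $y$, and then the other along the qubit $k(y)$ to time $t$, one gate at a time. Since $y$ is free, the other input of each gate is separated from the two current wires when all three are pulled back to time $\tau_0$. Lemma \ref{lemma:markov}, applied to the $\lesssim n$ possible configurations, shows that this input is independent of them up to $O(\eta_t)$. By Lemma \ref{lemma:channel} each step loses at most a constant factor and an additive $O(\eta_t)$. There are $O(\log K)$ steps.
\end{proof}

\section{A test for gates away from short cycles}
\label{section:test}

Fix $s$ with $2^{s-3}\geq R+3$, then a small $\zeta$ depending on $s$ and $\G$, and then $t_*$ from Lemma \ref{lemma:mixed}. In this section $t>t_*$. We assume all the events that have been shown to hold w.h.p.

Suppose we hold copies of $\psi_t$, possibly with a few gates undone. We estimate cumulants $\kappa(\sigma_\mu^{(a)},\sigma_\nu^{(b)},\sigma_\omega^{(k)})$ to within $\theta_t/2$, which takes $\lambda^{-t}\poly(n)$ copies. The qubit $k$ is an \emph{alarm} for the pair $a,b$ if one of the $27$ estimates exceeds $\theta_t$ in absolute value. The idea is that a witness reaches a gate through only one of its inputs. A correct inverse moves the resulting correlation back to a single qubit, while a wrong one leaves a two-body part, which the third cumulant detects.

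A fork of $F$ is \emph{proper} if its outputs enter different gates. A wire of $D_\tau(g)$ is \emph{private} if some descending path from $g$ reaches it without meeting a proper fork.

\begin{lemma}
\label{lemma:private}
If $g$ and $g'$ are not twins, then there are at least $2^{s-3}$ private wires.
\end{lemma}
\begin{proof}
The component of $g$ in $F$ has at most one cycle and at most two forks. Descend from $g$, choosing a random input at each gate. Each private wire is reached with probability at most $2^{1-s}$. So it suffices to show that we avoid the proper forks with probability at least $\frac14$.

If the cone of $g$ contains a double edge, this accounts for the cycle and for one fork. The other fork has at most one output in that cone, and we avoid it with probability at least $\frac12$.

Otherwise $g$ is fed by two distinct gates. They are not both forks, as $g$ and $g'$ are not twins. If one of them is a fork, we move to the other with probability $\frac12$, and then hit the remaining fork with probability at most $\frac12$. If neither is, then each edge leading down to a fork is the first such edge on our way with probability at most $\frac14$. The cone of $g$ contains at most three of these edges, since four would create two cycles.
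\end{proof}

Let $G$ be the unitary at $g$. Put $\widehat G=GH$ if $g$ is repeated and $H$ is the gate below it, and $\widehat G=G$ otherwise.

\begin{lemma}
\label{lemma:alarm}
Suppose $g$ and $g'$ are not twins. Apply to their outputs a product $\Omega$ of at most three inverses of gates from $\G$, and let $a,b$ be two of these qubits. Assume that for every nonzero traceless Hermitian $\ell$ acting on one qubit of $g$, the Pauli expansion of $\Omega\widehat G\ell\widehat G^\dagger\Omega^\dagger$ has a term with support $\{a,b\}$. Then the pair $a,b$ has at least three alarms outside $g$ and $g'$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lemma:good} and \ref{lemma:private} there are three good private wires. As they are free, their witnesses are distinct and lie outside $g$ and $g'$. Let $y$ be one of them. By Lemma \ref{lemma:witness} there is a Pauli operator $Z$ on $k(y)$ whose vector $v$ of covariances with $y$ has $\|v\|\gtrsim\lambda^{t/2}$.

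The wires of $Y(y)$ are almost independent of $S\setminus\{y\}$, and the latter set is almost maximally mixed. So every observable $X$ on $S$ of norm at most $1$ satisfies
$$\kappa(X,Z)=\overline{\tr}\big(X\,(v\cdot\sigma^{(y)})\big)+O(\zeta\|v\|+\eta_t),$$
where $\overline{\tr}$ is the normalized trace.

Let $X$ be pulled back from the outputs of $g$ and $g'$, and compute the trace by pushing $v\cdot\sigma^{(y)}$ forward. We treat two gates joined by a double edge as a single gate. Since $y$ is private, at every gate below $\widehat G$ one output leaves $F$ and is traced out. This multiplies the vector by a block, which is invertible by (G1). We arrive at $\widehat G\ell\widehat G^\dagger$, with $\ell$ on one qubit and $\|\ell\|\geq c^s\|v\|$.

There are finitely many possibilities for $\Omega$ and $\widehat G$. So, by the assumption and compactness, after applying $\Omega$ some $\sigma_\mu^{(a)}\sigma_\nu^{(b)}$ has a coefficient of absolute value at least $c'\|v\|$, with $c'>0$ independent of $\zeta$. The last two terms of \eqref{eq:cumulant} are $O(\zeta\|v\|)$, because $a$ and $b$ have length at most $\zeta$. For small $\zeta$ we obtain $|\kappa(\sigma_\mu^{(a)},\sigma_\nu^{(b)},Z)|\geq c'\|v\|/2$, which is much larger than $\theta_t$.
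\end{proof}

A \emph{candidate} is a pair of qubits with a coset $G'\Cl\subset\G$, given by a fixed representative $G'$. It is \emph{true} if layer $t$ has a gate from this coset on this pair. It \emph{passes} if the pair has at most two alarms after $G'$ is undone. A gate of layer $t$ is \emph{exceptional} if it lies on a short cycle whose other gates all belong to earlier layers. By Lemma \ref{lemma:layout}(a) an exceptional gate has no twin, and two exceptional gates of one layer are at distance greater than $20T$.

\begin{theorem}
\label{theorem:test}
W.h.p.\ the following hold for $t>t_*$.
\begin{itemize}
\item[(a)] The true candidate of every gate that is not exceptional passes.
\item[(b)] If a false candidate passes, then its qubits lie in two twin gates.
\end{itemize}
\end{theorem}
\begin{proof}
For (a) apply Lemma \ref{lemma:markov} at time $t-1$ to the $O(n^2)$ triples formed by the two inputs of a gate $g$ and an output $k$ of another gate. If $k$ is an alarm, the triple is not separated. The union of the three cones then contains a path that closes a short cycle through $g$. The only other gate of layer $t$ which can lie on this cycle is that of $k$, and it does lie on it if $g$ is not exceptional. Only one short cycle passes through $g$, so all alarms belong to a single gate.

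For (b) we use Lemma \ref{lemma:alarm} with $\Omega=G'^\dagger$. If the two qubits share a gate $g$, take $g'=g$. Then $G'^\dagger\widehat G$ is transversal by (G2), so there are three alarms. Suppose instead that $a$ belongs to $g$ and $b$ to a different gate $g'$, not its twin. The part of $\widehat G\ell\widehat G^\dagger$ supported in $\{a,b\}$ is a nonzero operator on $a$, because $\widehat G$ is regular. Since $G'^\dagger$ is transversal, there are again three alarms.
\end{proof}

\section{Removing the restriction on cycles}
\label{section:cycles}

\subsection{Outline of the algorithm.}
Algorithm 1 finds the layers from the last to the first. Undoing a true candidate on every pair of layer $t$ leaves $\psi_{t-1}$ up to single-qubit Clifford gates. We absorb these into layer $t-1$, whose gates remain in $\G$. They only permute the Pauli operators at time $t-1$, up to sign, so all our bounds stay valid. In particular, errors do not accumulate from layer to layer.

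Theorem \ref{theorem:test} identifies all gates except twins and exceptional gates. Our bound on the number of exceptional gates is too large to allow guessing, so we identify them by looking one layer deeper. What remains are twins, repeated gates and a few gates in the first $t_*$ layers. These we can afford to guess.

\begin{algorithm}[h!]
\caption{\textbf{Input:} $d$, copies of $\psi_d$. \textbf{Output:} a circuit of $d$ layers}
\begin{algorithmic}
\FOR{$t=d,d-1,\ldots,1$}
 \IF{$t>t_*$}
  \STATE accept each passing candidate that shares no qubit with another passing candidate
  \STATE apply Section \ref{subsection:exceptional} to the qubits that lie in no passing candidate
 \ELSE
  \STATE accept candidates as in Section \ref{subsection:first}
 \ENDIF
 \STATE choose a random matching and random gates on the qubits not yet covered
 \STATE undo the resulting layer on all further copies
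\ENDFOR
\end{algorithmic}
\end{algorithm}

If a step cannot be carried out, as may happen after a wrong guess, the run is abandoned. In the next two subsections we assume that all guesses so far were right.

\subsection{Exceptional gates.}
\label{subsection:exceptional}
By Theorem \ref{theorem:test}, the first step accepts every gate that is neither exceptional nor a twin. It accepts nothing false, because a false candidate that passes overlaps the true candidates of two twins. Call a qubit \emph{unresolved} if it lies in no passing candidate. The unresolved qubits form a union of exceptional gates.

\begin{lemma}
\label{lemma:pairing}
W.h.p.\ two unresolved qubits share a gate if and only if they have an alarm in $\psi_t$, with nothing undone.
\end{lemma}
\begin{proof}
If they share a gate, use Lemma \ref{lemma:alarm} with $\Omega=I$ and (G1).

For the converse, condition on the layers after time $u=\max(0,t-3T)$. They determine the exceptional gates of layer $t$, of which there are $n^{O(\eps)}$. Let $a,b$ lie in different ones. Down to time $u$ their cones are disjoint, and the cone of any $k$ meets at most one of them. There are $n^{1+O(\eps)}$ triples where it meets neither, and to these we apply Lemma \ref{lemma:cumulant} with $r=3$ and $m=0$. For the other $n^{O(\eps)}$ triples we use \eqref{eq:cumulant} and the case $r=2$. The expected sum of all the squared cumulants is at most $\lambda^un^{-1+O(\eps)}=\eta_t^2n^{-1+O(\eps)}$. So w.h.p.\ there is no alarm.
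\end{proof}

Let $a,b$ be a pair found in this way, and let $g$ be its gate. To examine a candidate $G'$ on this pair we run the following experiment for every qubit $c$ of a gate $g'$ accepted in the first step, every $G''\in\G$ and every $x\in\{a,c\}$. Undo $g'$, undo $G'$ on $\{a,b\}$, and then undo $G''$ on $\{a,c\}$. We accept $G'$ if in some experiment the pair $x,b$ has no alarm outside $g$ and $g'$.

\begin{lemma}
\label{lemma:lookahead}
W.h.p.\ no false candidate is accepted, and the true one is accepted unless $g$ is repeated.
\end{lemma}
\begin{proof}
If $G'$ is false, then $G'^\dagger\widehat G\ell\widehat G^\dagger G'$ has a two-body part $Y\neq0$ by (G2). After $G''$ is undone, the terms with support $\{x,b\}$ have coefficient matrix $MY$, where $M$ is a block of $G''^\dagger$. This matrix is nonzero, so Lemma \ref{lemma:alarm} gives an alarm in every experiment.

Now let $G'$ be true and $g$ not repeated. Let $h$ and $h'$ be the gates of layer $t-1$ on $a$ and on $b$, and let $c$ be the other qubit of $h$. The gate $g'$ of $c$ is close to the short cycle through $g$ but does not lie on it. So it lies on no short cycle, and it was accepted in the first step. The cycle through $g$ enters $h$ along $a$ and leaves by one input. The other input $y$ of $h$ lies on no short cycle. Let $x$ be its qubit, and choose $G''$ so that it undoes $h$.

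This experiment measures the cumulants of the wire $y$, the qubit $b$ at time $t-1$, and a qubit $k$ at time $t$ whose cone avoids $h$. Pull them back to time $t-2$. If the three cones were connected within $T$ further layers, they would contain a path from the lower end of $y$ to $h'$ avoiding $g$ and $h$. This would close a short cycle through $y$, which is impossible.

When the three supports are disjoint, Lemma \ref{lemma:markov} with $r=3$ therefore excludes an alarm. Otherwise the last two supports overlap, which happens for $O(n)$ triples in total. Then $y$ is separated from their union, and we use \eqref{eq:cumulant} and the case $r=2$.
\end{proof}

\subsection{The first layers.}
\label{subsection:first}
For $t\leq t_*$ the two-qubit marginals of $\psi_t$ range over a fixed finite set, so tomography determines them exactly. Let $B_a$ consist of $a$ and all qubits whose joint state with $a$ is not a product. We read the layout off these sets, much as a graph of large girth is read off its balls in \cite{AA}.

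A \emph{route} from $a$ either is trivial, or descends from $a$ to a gate, leaves it by the other output and ascends to time $t$. There are $N_t=1+\sum_{u=1}^t4^{u-1}$ routes. Every qubit whose cone meets that of $a$ is the end of a route, so $|B_a|\leq N_t$. Call $a$ \emph{full} if $|B_a|=N_t$.

We match $a$ with $b$ if all members of $B_a$ are full and $b$ is the only other qubit with $B_b=B_a$. For $t\geq2$ we accept the candidate on this pair whose inverse turns the marginal into a product. For $t=1$ we take any gate that prepares the marginal from $\ket{00}$.

\begin{lemma}
\label{lemma:first}
For $2\leq t\leq t_*$ this procedure accepts only true candidates, and it finds every gate whose ball of radius $10t$ in $\Gamma_t$ is a tree. For $t=1$ it finds the matching and a layer preparing $\psi_1$.
\end{lemma}
\begin{proof}
The case $t=1$ follows from (G3), so let $t\geq2$. If $a$ is full, then distinct routes have distinct ends, and $B_a$ consists of all qubits whose cones meet that of $a$. In particular it contains the partner $a'$ of $a$. If $a'$ is full as well, then $B_{a'}=B_a$. So every pair we match is right.

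The cone of a full qubit is a tree, since otherwise a nontrivial route would return to it. The inputs of its gate $G$ are thus independent, with lengths in $(0,\beta]$ by (G3) and Lemma \ref{lemma:product}(a). The traceless part of the logarithm of their state is a nonzero element of $\Loc$. If undoing $G'$ gives a product, then $G'^\dagger G$ maps this element into $\Loc$, and $G'\in G\Cl$ by (G2).

Now let the ball around the gate $g$ of $a$ be a tree. By (G3), Lemma \ref{lemma:product}(c) and Lemma \ref{lemma:channel}, the ends of each route near $g$ are correlated. So all members of $B_a$ are full. Any $b\in B_a\setminus\{a,a'\}$ is the end of a route through one input of $g$. Let $k$ be the end of a route through the other input. The path in the tree from $b$ to $k$ passes through $g$, so their cones are disjoint. Hence $k\in B_a\setminus B_b$, and $a$ is matched with $a'$.
\end{proof}

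\subsection{Completing the proofs.}

\begin{proof}[Proof of Theorem \ref{theorem:copies}]
Fix a circuit with all the properties that hold w.h.p. A run of Algorithm 1 estimates $\poly(n)$ quantities to accuracy no finer than a constant times $\theta_d$. In time $2^{O(d)}\poly(n)$ we can make all the estimates accurate with probability at least $\frac12$.

As long as the guesses are right, the number $z_t$ of qubits left for guessing is at most $\xi_t$ for $t>t_*$, by Theorem \ref{theorem:test} and Lemmas \ref{lemma:pairing} and \ref{lemma:lookahead}. For $t\leq t_*$ it is at most $2\sqrt{\log n}$, by Lemmas \ref{lemma:first} and \ref{lemma:layout}(c). By Lemma \ref{lemma:layout}(b), all guesses are right with probability at least
$$\prod_t(z_t|\G|)^{-z_t}\geq2^{-O(\sum_tz_t^2)}=2^{-O(d+\log n)}.$$
Such a run returns a circuit with the true layout that prepares $\psi_d$ exactly.

We make $2^{O(d)}\poly(n)$ independent runs, so that with probability $1-o(1)$ one of them is of this kind. For each output $V$ we estimate $|\langle0^n|V^\dagger\ket{\psi_d}|^2$ to within $\delta/2$, by applying $V^\dagger$ and measuring. We return the circuit with the largest estimate.
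\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:queries}]
Queries provide copies of $\psi_d$, so we proceed as above and change only the gates chosen for $t=1$. In a successful run, $U$ followed by the inverses of the layers found for $t\geq2$ is a single layer over $\G$ with a known matching. Process tomography identifies each of its gates in the finite set $\G$. The list therefore contains a circuit equal to $U$. To select from it, we estimate $|2^{-n}\tr V^\dagger U|^2$ by applying $V^\dagger U$ to half of a maximally entangled state and projecting onto that state.
\end{proof}

\section{Conclusions and open problems}
\label{section:conclusions}

Saturation of the light cones does not make random all-to-all circuits hard to learn. For the gate sets considered here, Question \ref{question:main} has a positive answer, and a hardness assumption in the style of \cite{FGSY} can hold in this architecture only at depth $\omega(\log n)$. At depth $\log^2n$ our algorithm takes time $n^{O(\log n)}$.

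We used a fixed finite gate set in order to round every gate to an exact inverse. The proof does not cover continuous Haar gates, or discretizations that become finer with $n$. It would be interesting to treat these, and also seeds that are not balanced.

Finally, our learner applies the inverses of the layers it has found to fresh copies of the state. It therefore does not refute the conjecture of \cite{Nir} that learning from classical shadows is hard. Whether single-qubit measurements of the original output state suffice at depth $C\log n$, for large $C$, remains open.

\end{document}
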